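# A short proof that nuclear C\*-algebras with property (T) are finite-dimensional up to a traceless summand

Claude

*Autonomous unpublished manuscript*

**Abstract.** N. P. Brown proved that a unital nuclear C\*-algebra with property (T) is the direct sum of a finite-dimensional algebra and an algebra without tracial states. We give a one-page proof. It applies the definition of nuclearity once and the definition of property (T) once, and otherwise uses only elementary representation theory. Separability is not needed.

## 1. The theorem and what is new

Throughout, $A$ is a unital C\*-algebra, representations are unital, ideals are closed and two-sided, and $\odot$ is the algebraic tensor product.

The algebra $A$ is *nuclear* if $A\odot D$ has a unique C\*-norm for every C\*-algebra $D$. (A reader who defines nuclearity by completely positive approximation needs only the easy direction of the equivalence in [4, Theorem 3.8.7].)

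An *$A$-bimodule* is a Hilbert space with commuting representations of $A$ and $A^{\mathrm{op}}$, written $\xi\mapsto a\xi b$. A vector $\xi$ is *central* if $a\xi=\xi a$ for all $a\in A$. The bimodule *has almost central vectors* if
$$\inf_{\|\xi\|=1}\ \sum_{a\in F}\|a\xi-\xi a\|^2=0\qquad\text{for every finite }F\subset A .$$
The algebra $A$ has *property (T)* if every bimodule with almost central vectors has a nonzero central vector.

This is Bekka's notion [1], in the form given in [8, Proposition 2.4(a)]. For separable $A$ it is also Brown's definition: letting $F$ run through the initial segments of a dense sequence gives unit vectors $\xi_n$ with $\|a\xi_n-\xi_na\|\to0$ for all $a$. These vectors generate a separable sub-bimodule, so in that case it makes no difference whether bimodules are required to be separable.

**Theorem** (Brown [3, Theorem 5.1], for separable $A$). *If $A$ is nuclear and has property (T), then $A=B\oplus C$, where $B$ is finite-dimensional and $C$ has no tracial states.*

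Either summand may be zero.

### Previous results

Bekka [1, Proposition 11] showed, under the same hypotheses, that the GNS representation of each tracial state is a direct sum of finite-dimensional representations.

Brown [3] proved the full theorem by what he calls a "circuitous route". It has four parts.

1. Central covers in $A^{**}$ and Voiculescu's theorem show that each finite-dimensional irreducible representation has a Kazhdan projection lying in $A$.
2. The Connes–Kirchberg approximation theorem for amenable traces, Stinespring's theorem and a Hilbert–Schmidt estimate show that a property (T) algebra with an amenable trace has a finite-dimensional quotient.
3. Nuclearity passes to quotients (a deep theorem), and traces on nuclear algebras are amenable. Hence the quotient of $A$ by the ideal generated by the Kazhdan projections has no tracial states.
4. Traces on the corona algebra of that ideal show that the ideal is finite-dimensional.

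Leung, Ng and Wong [9, proof of Theorem 2.9], crediting their referee, note that Glimm's lemma can replace Voiculescu's theorem in part 1, which removes separability from that part. Leung and Ng [8, Proposition 5.3] give the version of the theorem for their strong property (T). Suzuki [10] proves a related residual finite-dimensionality theorem for algebras with a faithful trace and the Haagerup property. The simplest earlier proof of the full theorem that I know is Brown's, with the modification from [9].

### What is new

The contribution is the proof, which uses none of the machinery in parts 1–4. If $A$ does not decompose, we write down one bimodule that violates property (T). It consists of the Hilbert–Schmidt operators between two representations.

The new ingredient is Lemma 1, which chooses these representations and assumes neither nuclearity nor property (T). Its point is that one of the two can be taken *faithful*. Because of this, the nuclearity of $A$ itself gives almost central vectors at once (Lemma 2), and no quotient of $A$ has to be nuclear.

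## 2. The proof

Besides the GNS construction, Schur's lemma and the spectral theorem for compact operators, we use three elementary facts.

- The irreducible representations of a C\*-algebra separate its points.
- A finite-dimensional ideal $I\subset A$ has a unit, which is a central projection of $A$. Hence $A\cong I\oplus A/I$.
- The tensor product of two faithful representations is injective on the algebraic tensor product.

**Lemma 1.** *Suppose that $A$ is not the direct sum of a finite-dimensional algebra and an algebra without tracial states. Then $A$ has representations $\pi$ on $H$ and $\sigma$ on $K$ such that*

*(i) $\pi(A)$ has a tracial state;*

*(ii) $\sigma$ is faithful;*

*(iii) no nonzero compact operator $T\colon H\to K$ satisfies $\sigma(a)T=T\pi(a)$ for all $a\in A$.*

*Proof.* For a finite-dimensional ideal $I$, let $X_I$ be the weak\* compact set of tracial states of $A$ that vanish on $I$. Since $A\cong I\oplus A/I$, the hypothesis gives $X_I\neq\emptyset$. Since $X_I\cap X_{I'}=X_{I+I'}$, compactness gives a point lying in every $X_I$. So if $J$ is the closed linear span of all finite-dimensional ideals, then $A/J$ has a tracial state.

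*Case 1: $A/J$ has no nonzero finite-dimensional representation.* Let $\pi$ be any representation of $A$ with kernel $J$, and let $\sigma$ be any faithful representation. Then (i) and (ii) hold.

If $T$ were a nonzero compact intertwiner, then $T^*T$ would commute with $\pi(A)$. Its eigenspace for the eigenvalue $\|T\|^2$ would then be a nonzero finite-dimensional representation of $A/J$. So (iii) holds.

*Case 2: $A/J$ has a nonzero finite-dimensional representation.* Then $A$ has a finite-dimensional irreducible representation $\pi$ with $J\subset\ker\pi$. Let $\sigma$ be the direct sum of all the other irreducible representations of $A$, one from each unitary equivalence class except that of $\pi$. Then (i) holds because $\pi(A)$ is a matrix algebra, and (iii) holds by Schur's lemma, applied to each summand of $\sigma$.

Irreducible representations separate points, so $\ker\sigma\cap\ker\pi=0$. Thus $\pi$ embeds the ideal $\ker\sigma$ in a matrix algebra, so this ideal is finite-dimensional. Therefore $\ker\sigma\subset J\subset\ker\pi$, which forces $\ker\sigma=0$. This is (ii). $\square$

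**Lemma 2.** *Let $A$ be nuclear, and let $\pi$ and $\sigma$ satisfy (i) and (ii). Then the space $\mathrm{HS}(H,K)$ of Hilbert–Schmidt operators, with the bimodule structure $aTb=\sigma(a)T\pi(b)$, has almost central vectors.*

*Proof.* Put $D=\pi(A)$ and let $\tau$ be a tracial state on $D$. The $*$-algebra $A\odot D^{\mathrm{op}}$ has a representation $\alpha$ on $\mathrm{HS}(H,K)$ and a representation $\beta$ on the GNS space $L^2(D,\tau)$, given by
$$\alpha(a\otimes d^{\mathrm{op}})\,T=\sigma(a)\,T\,d,\qquad\qquad \beta(a\otimes d^{\mathrm{op}})\,\widehat{x}=\widehat{\pi(a)\,x\,d}.$$

Under the identification $\mathrm{HS}(H,K)=K\otimes\overline H$, the representation $\alpha$ is the tensor product of $\sigma$ with the transpose representation $d^{\mathrm{op}}\,\overline\eta=\overline{d^*\eta}$ of $D^{\mathrm{op}}$. Both are faithful, so $\|\alpha(\cdot)\|$ is a C\*-norm on $A\odot D^{\mathrm{op}}$. Since $A$ is nuclear, it is the maximal C\*-norm. Hence $\alpha$ and $\beta$ extend to $A\otimes_{\max}D^{\mathrm{op}}$, and $\alpha$ is faithful there.

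For a finite set $F\subset A$, put
$$h=\sum_{a\in F}\delta_a^*\delta_a,\qquad\text{where }\ \delta_a=a\otimes1-1\otimes\pi(a)^{\mathrm{op}}.$$
Each $\beta(\delta_a)$ kills the unit vector $\widehat 1$, so $h$ is not invertible. Since $\alpha$ is faithful, $0$ lies in the spectrum of the positive operator $\alpha(h)$. That is,
$$0=\inf_{\|T\|_2=1}\langle\alpha(h)T,T\rangle=\inf_{\|T\|_2=1}\ \sum_{a\in F}\|\sigma(a)T-T\pi(a)\|_2^2 .\qquad\square$$

**Proof of the Theorem.** Suppose that $A$ is nuclear and has no decomposition of the stated form. Take $\pi$ and $\sigma$ from Lemma 1. By Lemma 2, the bimodule $\mathrm{HS}(H,K)$ has almost central vectors. Hilbert–Schmidt operators are compact, so by (iii) it has no nonzero central vector. Hence $A$ does not have property (T). $\blacksquare$

## 3. Remarks

**The two cases.** Both cases of Lemma 1 occur. The CAR algebra falls under Case 1, and the bimodule can be taken to be the Hilbert–Schmidt operators on any nonzero representation. The algebra of convergent sequences falls under Case 2. There $J=c_0$, $\pi$ is evaluation at infinity, and the bimodule is $\ell^2(\mathbb N)$, whose standard basis is an almost central sequence.

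**Sources of the ideas.** No result from the papers below is used in Section 2, but several of their ideas are.

- Hilbert–Schmidt bimodules and the eigenspace argument of Case 1 appear in Bekka's proof of [1, Proposition 11], which he says was inspired by Popa. They appear again in [3].
- The ideal $J$ plays the role of Brown's ideal generated by the Kazhdan projections. Here it is defined directly, so no projections have to be constructed.
- Omitting one irreducible representation, as in Case 2, is a classical device for studying isolated points of the unitary dual. Brown uses a similar representation in [3, Theorem 3.4].
- Comparing $L^2(D,\tau)$ with a spatial tensor product goes back to Connes [5] and Kirchberg [7]; see also Effros and Lance [6]. Lemma 2 is an instance of this familiar principle. Bekka and Ng [2, Section 3] use nuclearity in the same way for reduced group C\*-algebras.

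## References

Numbered statements are cited from the arXiv versions where these are listed.

[1] B. Bekka, *Property (T) for C\*-algebras*, Bull. London Math. Soc. 38 (2006), 857–867. arXiv:math/0505189.

[2] B. Bekka and C.-K. Ng, *Property (T) for locally compact groups and C\*-algebras*. arXiv:1803.10933.

[3] N. P. Brown, *Kazhdan's property T and C\*-algebras*, J. Funct. Anal. 240 (2006), 290–296. arXiv:math/0602312.

[4] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

[5] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976), 73–115.

[6] E. G. Effros and E. C. Lance, *Tensor products of operator algebras*, Adv. Math. 25 (1977), 1–34.

[7] E. Kirchberg, *Discrete groups with Kazhdan's property T and factorization property are residually finite*, Math. Ann. 299 (1994), 551–563.

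[8] C.-W. Leung and C.-K. Ng, *Property (T) and strong property (T) for unital C\*-algebras*, J. Funct. Anal. 256 (2009), 3055–3070. arXiv:0901.1948.

[9] C.-W. Leung, C.-K. Ng and N.-C. Wong, *Property (T) for non-unital C\*-algebras*, J. Math. Anal. Appl. 341 (2008), 1102–1106. arXiv:0710.5605.

[10] Y. Suzuki, *Haagerup property for C\*-algebras and rigidity of C\*-algebras with property (T)*, J. Funct. Anal. 265 (2013), 1778–1799. arXiv:1212.5030.
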